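\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}

\begin{document}

\title{A short proof of cutoff for the mean-field Swendsen--Wang dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Swendsen--Wang dynamics for the $q$-state ferromagnetic Potts model on the complete graph with $n$ vertices. Blanca and Song proved that for every $q\ge2$ and every inverse temperature $\beta>q$, this chain has cutoff at an explicit time $c(\beta,q)\log n$, with a window of constant order. We give a short, self-contained proof of their theorem. It follows two real-valued statistics: the density of the largest spin class, and a quadratic form that measures the memory of the initial configuration. Both are controlled by first and second moments alone. The proof needs no exponential tail bounds, no prior information about the Potts or random-cluster measures in equilibrium, and no earlier mixing estimate for the dynamics.
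\end{abstract}

\section{Introduction}

The mean-field ferromagnetic Potts model is a spin system on the complete graph with vertex set $V=\{1,\dots,n\}$. A configuration $\sigma\in\Omega=[q]^V$ gives each vertex one of $q\ge2$ spins, and so divides $V$ into $q$ \emph{spin classes}. At inverse temperature $\beta>0$ its probability is
\[
\mu(\sigma)\propto e^{\beta M(\sigma)/n},
\]
where $M(\sigma)$ counts the edges whose endpoints have equal spins.

The \emph{Swendsen--Wang (SW) dynamics} is an ergodic Markov chain on $\Omega$ with stationary distribution $\mu$~\cite{SW,ES}. It moves from $X_t$ to $X_{t+1}$ in two steps.
\begin{enumerate}
\item \emph{Percolation.} Keep each edge inside a spin class of $X_t$ independently with probability $p=1-e^{-\beta/n}$, and discard all other edges.
\item \emph{Coloring.} Give each connected component of the resulting graph an independent uniform spin.
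\end{enumerate}
Write $P$ for the transition matrix, and let
\[
d(t)=\max_{\sigma\in\Omega}\tv{P^t(\sigma,\cdot)-\mu},\qquad \tmix(\varepsilon)=\min\{t: d(t)\le\varepsilon\}.
\]
The chain has \emph{cutoff} if, for every fixed $\varepsilon\in(0,1/2)$, the \emph{window} $\tmix(\varepsilon)-\tmix(1-\varepsilon)$ is $o(\tmix(1/4))$.

The order of the mixing time was found by Long, Nachmias, Ning and Peres~\cite{LNNP} for $q=2$, and by Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV} and Gheissari, Lubetzky and Peres~\cite{GLP} for $q\ge3$. It is $\Theta(\log n)$ whenever $\beta>q$, while for $q\ge3$ it is exponential in $n$ on an interval of $\beta$ just below $q$. Blanca and Song~\cite{BS} sharpened the logarithmic bound to a cutoff result. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\beta>q$, and let $c(\beta,q)>0$ be the constant in~\eqref{eq:const}. For every fixed $\varepsilon\in(0,1)$,
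\[
\tmix(\varepsilon)=c(\beta,q)\log n+O(1),
\]
where the implicit constant depends only on $\beta$, $q$ and $\varepsilon$. Thus the SW dynamics has cutoff at time $c(\beta,q)\log n$. The cutoff window is $\Theta(1)$.
\end{theorem}

\noindent The last sentence includes the claim that the window does not collapse to zero; see Remark~\ref{rmk:window}.

Related cutoff results concern high temperatures. They cover the SW dynamics on the lattice~\cite{NS}, and the Glauber dynamics~\cite{LLP,CDLLPS} and the systematic scan~\cite{BRa} on the complete graph. To our knowledge, \cite{BS} contains the only previous proof of Theorem~\ref{thm:main}.

We end the introduction by comparing the two proofs. We keep the setting of~\cite{BS}, which goes back to~\cite{LNNP,CDLLPS,GSV}. The density of the largest spin class follows a drift function $F$ towards a fixed point $a$. Symmetry reduces the chain to a $q\times q$ matrix of spin counts. Two such matrices at distance $O(\sqrt n)$ can be matched with constant probability through the spins of isolated vertices. Most of the work in~\cite{BS} goes into bringing the matrices this close at the right time, and here we make three changes.

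\begin{enumerate}
\item \emph{One density suffices from the start.} We show that $\beta(1-a)<1$. Hence, once the largest class has density near $a$, the other classes are subcritical however the remaining vertices are split. A single drift inequality then shows that the chain reaches this region quickly and is likely to be in it at any later time. This replaces the burn-in analysis that~\cite{BS} imports from~\cite{GSV}.

\item \emph{Errors are added in expectation.} The derivative of the iterate $F^t$ is of order $F'(a)^t$ on the whole domain of $F$. A telescoping sum therefore keeps the density within $O(n^{-1/2})$ of its deterministic orbit in $L^1$, \emph{for all} $t$. This replaces the time-dependent tail bounds of~\cite{BS}. Letting $t\to\infty$ also gives concentration under $\mu$, which~\cite{BS} derives from results on the random-cluster model~\cite{BGJ,LL}.

\item \emph{Memory of the initial state is a quadratic form.} In~\cite{BS} a second round of concentration estimates follows the giant component inside each initial spin class. We use a quadratic form $Q$ whose expectation after one step involves only pairs of vertices. Symmetry and the Cauchy--Schwarz inequality show that it contracts by the factor $(1-1/q)^2$, which is fast enough.
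\end{enumerate}
The density and $Q$ combine into a Lyapunov function, so the coupling is finished by Harris' theorem, with no separate boosting phase. For $q=2$, the inequality $\beta(1-a)<1$ and one-step moment bounds like ours already appear in~\cite{LNNP}, where they are used to prove $\Theta(\log n)$ mixing. We include proofs of Harris' theorem and of the random graph estimates, so that only textbook inequalities and Stirling's formula are assumed.

\section{Preliminaries}

From now on $q\ge 2$ and $\beta>q$ are fixed, $n$ is large, and
\[
r=1-1/q .
\]
Unless stated otherwise, constants, including those in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$, depend only on $\beta$ and $q$. In particular, they do not depend on the time or the configuration. We write $\Pr_\sigma$ and $\E_\sigma$ for the chain started at $\sigma$.

\subsection{Couplings}

We use the following form of Harris' theorem. The proof is that of Hairer and Mattingly~\cite{HM}, phrased as a coupling.

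\begin{lemma}\label{lem:harris}
Let $\Pi$ be a transition matrix and $D\ge0$ a function on a finite set, and let $B\ge1$ and $\delta\in(0,1)$. Suppose that $\Pi D\le D/2+B$, and that $\tv{\Pi(z,\cdot)-\Pi(z',\cdot)}\le1-\delta$ whenever $D(z)+D(z')\le 8B$. Then for all $z,z'$ and $s\ge0$,
\[
\tv{\Pi^s(z,\cdot)-\Pi^s(z',\cdot)}\le(1-\delta/8)^s\big(1+D(z)+D(z')\big).
\]
\end{lemma}

\begin{proof}
Put $u=D(z)+D(z')$ and $w=\one\{z\ne z'\}(4B/\delta+u)$, and couple each step optimally. From $z\neq z'$, the expected next value of $w$ is at most
\[
(4B/\delta)\,\tv{\Pi(z,\cdot)-\Pi(z',\cdot)}+u/2+2B .
\]
This is at most $w-2B-u/2$ if $u\le 8B$, and at most $w+2B-u/2$ if $u>8B$. In both cases it is at most $w-B-u/8\le(1-\delta/8)w$. Now iterate, and use that $w\ge 4B/\delta$ until the two copies meet.
\end{proof}

\subsection{Random graph lemmas}

For $z>1$, let $\theta(z)$ be the positive root of $1-\theta=e^{-z\theta}$. Since $\beta>q$, we may define $g(x)=x\,\theta(\beta x)$ for all $x\in[1/q,1]$. Equivalently, $y=g(x)$ is the positive solution of
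\begin{equation}\label{eq:g}
y=x(1-e^{-\beta y}).
\end{equation}
Sums over $\cC$ always range over connected components. The next two lemmas are standard. We need the first to hold uniformly in $x$, and we prove it in this form in Appendix~\ref{app:rg}.

\begin{lemma}\label{lem:rg}
Consider the random graph $G(m,p)$ with $m=xn\le n$ vertices, and let $L$ be a largest component.
\begin{enumerate}
\item[(i)] If $\beta x<1$, then $\E\sum_{\cC}|\cC|^2\le n/(1-\beta x)$.
\item[(ii)] If $x\ge1/q$, then $\E\big||L|-ng(x)\big|=O(\sqrt n)$ and $\E\sum_{\cC\ne L}|\cC|^2=O(n)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:iso}
Let $W\subseteq V$ be nonempty. From any configuration, the percolation step leaves at least $e^{-\beta}|W|/2$ vertices of $W$ isolated, with probability $1-O(1/|W|)$.
\end{lemma}

\begin{proof}
Each vertex is isolated with probability at least $(1-p)^n=e^{-\beta}$. Two such events involve at most one common edge, so their covariance is at most $p=O(1/n)$. The count therefore has variance $O(|W|)$, and Chebyshev's inequality applies.
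\end{proof}

\subsection{Drift function}

As in~\cite{GSV,BS}, the drift function is $F(x)=1/q+r\,g(x)$ for $x\in[1/q,1]$, and $F^t$ is its $t$-th iterate. The following calculus facts are proved in Appendix~\ref{app:F}.

\begin{fact}\label{fact:F}
The function $F$ is smooth and increasing, and maps $[1/q,1]$ into itself. Moreover:
\begin{enumerate}
\item[(i)] $F$ has a unique fixed point $a\in(1/q,1)$, and $F(x)>x$ exactly when $x<a$;
\item[(ii)] $\lambda:=F'(a)$ lies in $(r,1)$, and $(F^t)'(x)=\Theta(\lambda^t)$ uniformly in $x\in[1/q,1]$ and $t\ge0$;
\item[(iii)] $a>1-1/\beta$.
\end{enumerate}
\end{fact}

\noindent The constant in Theorem~\ref{thm:main} is the one found in~\cite{BS}:
\begin{equation}\label{eq:const}
c(\beta,q)=\frac1{2\log(1/\lambda)},\qquad\text{where}\quad
\lambda=\frac{q-1}{q}\cdot\frac{\theta^2}{\theta+(1-\theta)\log(1-\theta)},\quad \theta=\theta(\beta a).
\end{equation}

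\section{Proof of main result: cutoff for $\beta>q$}\label{sec:main}

Let $T=\lceil c(\beta,q)\log n\rceil$, so that $\lambda^T=\Theta(n^{-1/2})$. We state three lemmas and deduce the upper bound from them.

Let $x(\sigma)\in[1/q,1]$ be the fraction of vertices in a largest spin class of $\sigma$. Using Fact~\ref{fact:F}(iii), fix a constant $a_0\in(1-1/\beta,a)$, and call $\sigma$ \emph{ordered} if $x(\sigma)\ge a_0$. The first lemma says that the chain soon becomes ordered, and then follows $F$.

\begin{lemma}\label{lem:track}
There is a constant $\rho\in(0,1)$ such that the following hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] For every $\sigma$, $\ \Pr_\sigma(X_t\text{ is not ordered})\le 2\rho^t\,\one\{\sigma\text{ is not ordered}\}+O(n^{-1/2})$.
\item[(ii)] For every ordered $\sigma$, $\ \E_\sigma\big|x(X_t)-F^t(x(\sigma))\big|=O(n^{-1/2})$.
\end{enumerate}
\end{lemma}

Next fix a partition $V_1,\dots,V_q$ of $V$. For $W\subseteq V$, define $f(W)\in\R^q$ by
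\[
f_i(W)=|W\cap V_i|-|W||V_i|/n .
\]
This vector vanishes when $W$ is spread proportionally over the partition. For a configuration $\sigma$ with spin classes $S_1,\dots,S_q$, let
\[
Q(\sigma)=\sum_{j=1}^q\|f(S_j)\|^2,\qquad D(\sigma)=\sqrt n\,|x(\sigma)-a|+\sqrt{Q(\sigma)/n},
\]
where $\|\cdot\|$ is the Euclidean norm. The set function $f$ is additive, $f(V)=0$, and $\|f(W)\|^2\le2|W|^2$. In particular $Q\le 2n^2$ and $D\le3\sqrt n$. The second lemma says that $D$ is a Lyapunov function. Its constants do not depend on the partition.

\begin{lemma}\label{lem:lyap}\
\begin{enumerate}
\item[(i)] For every ordered $\sigma$ and $t\ge0$, $\ \E_\sigma D(X_t)=O(\lambda^tD(\sigma)+1)$. Also, $\E_\mu D=O(1)$.
\item[(ii)] There are constants $k\ge1$ and $B\ge1$ such that $\E_\sigma D(X_k)\le D(\sigma)/2+B$ for every $\sigma\in\Omega$.
\end{enumerate}
\end{lemma}

Let $A(\sigma)$ be the $q\times q$ matrix with entries $A_{ij}=|V_i\cap S_j|$, and note that $D$ is a function of $A$. Two configurations have the same matrix exactly when they differ by a permutation of $V$ that preserves every $V_i$. These permutations preserve $P$ and $\mu$. Hence $A(X_t)$ is a Markov chain, the \emph{projection chain}. We write $\bar P$ for its transition matrix and $\bar\mu$ for the image of $\mu$ under $A$. Call the partition \emph{thick} if $|V_i|\ge bn$ for all $i$, where $b=e^{-\beta}/(4q)$.

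\begin{lemma}\label{lem:overlap}
For every $K>0$ there is $\delta=\delta(\beta,q,K)\in(0,1)$ such that the following holds for all large $n$. If the partition is thick and $D(\sigma),D(\sigma')\le K$, then
\[
\tv{\bar P(A(\sigma),\cdot)-\bar P(A(\sigma'),\cdot)}\le1-\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Call a configuration \emph{good} if it is ordered and its spin classes form a thick partition. By Lemma~\ref{lem:iso}, any percolation step isolates at least $2qbn$ vertices with probability $1-O(1/n)$. By Chebyshev's inequality, each spin is then given to at least $bn$ of them with probability $1-O(1/n)$. With Lemma~\ref{lem:track}(i), this shows that from any initial state and for all $s\ge1$,
\begin{equation}\label{eq:good}
\Pr(X_s\text{ is not good})=O(\rho^s+n^{-1/2}).
\end{equation}

Now start from a good $\sigma$, and take $V_1,\dots,V_q$ to be its spin classes. The permutations preserving every $V_i$ fix $\sigma$, so both $P^t(\sigma,\cdot)$ and $\mu$ are constant on each level set of $A$. Therefore
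\begin{equation}\label{eq:proj}
\tv{P^t(\sigma,\cdot)-\mu}=\tv{\bar P^t(A(\sigma),\cdot)-\bar\mu}.
\end{equation}
Take $k$ and $B$ from Lemma~\ref{lem:lyap}(ii), and $\delta$ from Lemma~\ref{lem:overlap} with $K=8B$. Further steps cannot increase total variation distance, so Lemma~\ref{lem:harris} applies to $\Pi=\bar P^k$. Averaging its conclusion over $z=A(X_T)$ and $z'\sim\bar\mu$ gives
\[
\tv{P^{T+ks}(\sigma,\cdot)-\mu}\le(1-\delta/8)^s\big(1+\E_\sigma D(X_T)+\E_\mu D\big)=O\big((1-\delta/8)^s\big),
\]
by Lemma~\ref{lem:lyap}(i) and $\lambda^TD(\sigma)\le3$. Combining this with~\eqref{eq:good}, we get
\[
d\big(T+(k+1)s\big)=O\big((1-\delta/8)^s+\rho^s+n^{-1/2}\big).
\]
For a large enough constant $s=s(\beta,q,\varepsilon)$ and all large $n$, this is at most $\varepsilon$.
\end{proof}

Section~\ref{sec:conv} proves Lemma~\ref{lem:track} and the lower bound. Lemmas~\ref{lem:lyap} and~\ref{lem:overlap} are proved in Sections~\ref{sec:Q} and~\ref{sec:proj}.

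\section{Convergence to the neighborhood of the fixed point}\label{sec:conv}

We first fix notation for one step from a configuration $\sigma$. Let $S$ be a largest spin class of $\sigma$, let $L$ be a largest percolation component inside $S$, and let $R=\sum_{\cC\ne L}|\cC|^2$, where the sum runs over the components in all classes. If $\sigma$ is ordered, every class other than $S$ has density at most $1-a_0<1/\beta$. Thus Lemma~\ref{lem:rg} gives
\begin{equation}\label{eq:LR}
\E_\sigma\big||L|-ng(x(\sigma))\big|=O(\sqrt n)\quad\text{for all }\sigma,\qquad
\E_\sigma R=O(n)\quad\text{for ordered }\sigma.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:track}}

Write $x_t=x(X_t)$. Condition on the first percolation step and on the spin given to $L$. The class of that spin in $X_1$ has mean size $|L|+(n-|L|)/q=n/q+r|L|$, and the other classes have smaller means. Every class size has variance at most $R$. The largest size differs from the largest mean by at most the sum of the $q$ absolute deviations. Hence
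\[
\E_\sigma[nx_1]\ge n/q+r\,\E_\sigma|L|,\qquad \E_\sigma\big|nx_1-n/q-r|L|\big|\le q\sqrt{\E_\sigma R}.
\]
By~\eqref{eq:LR}, it follows that
\begin{align}
\E_\sigma x_1&\ge F(x_0)-O(n^{-1/2})&&\text{for all }\sigma,\label{eq:up}\\
\E_\sigma|x_1-F(x_0)|&=O(n^{-1/2})&&\text{for ordered }\sigma.\label{eq:step}
\end{align}

(i) By Fact~\ref{fact:F}(i), there is a constant $\eta\in(0,1)$ with $F(x)\ge x+2\eta$ on $[1/q,a_0]$. Let $\rho=1-\eta/2$ and
\[
\Phi(\sigma)=(2-x(\sigma))\,\one\{\sigma\text{ is not ordered}\}.
\]
If $\sigma$ is not ordered, then $1\le\Phi(\sigma)\le2$, and~\eqref{eq:up} gives
\[
\E_\sigma\Phi(X_1)\le2-\E_\sigma x_1\le\Phi(\sigma)-\eta\le\rho\,\Phi(\sigma).
\]
If $\sigma$ is ordered, then $F(x_0)\ge F(a_0)\ge a_0+2\eta$, so~\eqref{eq:step} and Markov's inequality give $\E_\sigma\Phi(X_1)=O(n^{-1/2})$. Thus $P\Phi\le\rho\Phi+O(n^{-1/2})$ on all of $\Omega$. Iterating gives $P^t\Phi\le\rho^t\Phi+O(n^{-1/2})$, which implies (i).

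(ii) Let $\sigma$ be ordered. By (i) and~\eqref{eq:step}, we have $\E_\sigma|x_s-F(x_{s-1})|=O(n^{-1/2})$ for every $s\ge1$. Now
\[
x_t-F^t(x_0)=\sum_{s=1}^t\Big(F^{t-s}(x_s)-F^{t-s}\big(F(x_{s-1})\big)\Big),
\]
and $F^{t-s}$ has Lipschitz constant $O(\lambda^{t-s})$ by Fact~\ref{fact:F}(ii). So the $s$-th term has expected absolute value $O(\lambda^{t-s}n^{-1/2})$. Summing the geometric series proves (ii).\qed

\subsection{Mixing time lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Start from a constant configuration $\sigma$, so that $x(\sigma)=1$. Lemma~\ref{lem:track}(ii), and its limit as $t\to\infty$ with $n$ fixed, give
\[
\E_\sigma|x(X_t)-F^t(1)|=O(n^{-1/2}),\qquad \E_\mu|x-a|=O(n^{-1/2}).
\]
By Fact~\ref{fact:F}(ii), $F^t(1)-a=\Theta(\lambda^t)$. Consider the set of configurations with $x>(a+F^t(1))/2$. By Markov's inequality, its $\mu$-measure and the probability that $X_t$ lies outside it are both $O(\lambda^{-t}n^{-1/2})$. Therefore
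\[
d(T-s)\ge1-O(\lambda^s)\qquad\text{for }0\le s\le T.
\]
This exceeds $\varepsilon$ for a large enough constant $s=s(\beta,q,\varepsilon)$.
\end{proof}

\section{Spin fractions in the partition}\label{sec:Q}

We prove Lemma~\ref{lem:lyap} from the following one-step bound.

\begin{lemma}\label{lem:Q}
If $\sigma$ is ordered, then $\E_\sigma Q(X_1)\le r^2Q(\sigma)+O(n)$.
\end{lemma}

\begin{proof}
Since $f$ is additive, $Q(X_1)$ is the sum of $\langle f(\cC),f(\cC')\rangle$ over the pairs $(\cC,\cC')$ of components that receive the same spin. A given pair does so with probability $1/q+r\one\{\cC=\cC'\}$. As $f(V)=0$, we obtain the identity
\begin{equation}\label{eq:color}
\E_\sigma Q(X_1)=r\,\E_\sigma\sum_{\cC}\|f(\cC)\|^2 .
\end{equation}
The components outside $S$ contribute at most $2\,\E_\sigma R=O(n)$, by~\eqref{eq:LR}.

To treat those inside $S$, note that $-f(S)$ is the sum of $f$ over the other $q-1$ classes of $\sigma$. By Cauchy--Schwarz, $\|f(S)\|^2\le(q-1)(Q(\sigma)-\|f(S)\|^2)$, that is, $\|f(S)\|^2\le rQ(\sigma)$. By symmetry, all pairs of distinct vertices of $S$ are connected with the same probability $\pi\in[0,1]$. Expanding the squares over pairs of vertices gives
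\begin{equation}\label{eq:perc}
\E_\sigma\sum_{\cC\subseteq S}\|f(\cC)\|^2=\pi\|f(S)\|^2+(1-\pi)\sum_{v\in S}\|f(\{v\})\|^2\le rQ(\sigma)+2n .
\end{equation}
Substituting into~\eqref{eq:color} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
(i) Let $H=\sqrt{Q/n}\le\sqrt{2n}$. By Lemma~\ref{lem:Q} and Jensen's inequality, $PH\le rH+O(1)$ on ordered configurations. So for ordered $\sigma$, Lemma~\ref{lem:track}(i) gives
\[
\E_\sigma H(X_{t+1})\le r\,\E_\sigma H(X_t)+O(1)+\sqrt{2n}\,\Pr\nolimits_\sigma(X_t\text{ is not ordered})\le r\,\E_\sigma H(X_t)+O(1).
\]
Hence $\E_\sigma H(X_t)\le r^tH(\sigma)+O(1)$. By Lemma~\ref{lem:track}(ii) and Fact~\ref{fact:F}(ii), we also have
\[
\sqrt n\,\E_\sigma|x(X_t)-a|=O\big(\lambda^t\sqrt n\,|x(\sigma)-a|+1\big).
\]
Since $r<\lambda$, adding the two bounds proves the first claim. The second follows by letting $t\to\infty$.

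(ii) If $\sigma$ is not ordered, then $D(\sigma)\ge(a-a_0)\sqrt n$. Apply Lemma~\ref{lem:track}(i) to the first $t$ steps and part (i) to the next $t$ steps. Since $D\le3\sqrt n$, this gives
\[
\E_\sigma D(X_{2t})=O\big((\rho^t+\lambda^t)\sqrt n+1\big)=O\big((\rho^t+\lambda^t)D(\sigma)+1\big).
\]
By (i), the last bound also holds for ordered $\sigma$. Take $k=2t$ with $t$ a large enough constant.
\end{proof}

\section{Projection chain}\label{sec:proj}

It remains to prove Lemma~\ref{lem:overlap}. We use the isolated-vertex coupling of~\cite{LNNP,GSV,BS}.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
In this proof, constants may also depend on $K$. Since $D(\sigma)\le K$, we have $Q(\sigma)=O(n)$ and $x(\sigma)=a+O(n^{-1/2})$. In particular $\sigma$ is ordered. As $g$ is Lipschitz, \eqref{eq:LR} and~\eqref{eq:perc} give
\[
\E_\sigma\big||L|-ng(a)\big|=O(\sqrt n),\qquad \E_\sigma\|f(L)\|^2=O(n),\qquad \E_\sigma R=O(n).
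\]
Recall that $|L\cap V_i|=f_i(L)+|L||V_i|/n$. By Markov's inequality and Lemma~\ref{lem:iso}, with probability at least $1/2$ the percolation step has all of the following properties:
\begin{itemize}
\item $|L\cap V_i|=g(a)|V_i|+O(\sqrt n)$ for every $i$;
\item $R=O(n)$;
\item every $V_i$ contains at least $\ell=\lfloor e^{-\beta}bn/2\rfloor$ isolated vertices.
\end{itemize}
In that case, set aside $\ell$ isolated vertices in each $V_i$ and color all other components. Let $\hat A_{ij}$ count the vertices of $V_i$ that have received spin $j$ so far. With probability $1/q$ the component $L$ receives spin $1$, and given this, each $\hat A_{ij}$ has variance at most $R$. By Chebyshev's inequality, with overall probability at least $1/(4q)$ we have
\[
\hat A_{ij}=g(a)|V_i|\,\one\{j=1\}+\frac{(1-g(a))|V_i|-\ell}{q}+O(\sqrt n)\qquad\text{for all }i,j.
\]
The main term does not depend on $\sigma$. Do the same independently from $\sigma'$, obtaining $\hat A'$. With probability at least $(4q)^{-2}$ both attempts succeed. Then each row $w$ of $\hat A-\hat A'$ is an integer vector with sum zero and entries $O(\sqrt\ell)$.

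Coloring the vertices set aside adds to each row an independent copy of a multinomial vector $Z$ with $\ell$ trials and $q$ equally likely outcomes. There are $\Omega(\ell^{(q-1)/2})$ integer vectors with sum $\ell$ within distance $\sqrt\ell$ of $\E Z$. By Stirling's formula, each has probability $\Omega(\ell^{-(q-1)/2})$ under the law of $Z$ and under the law of $Z+w$. So the corresponding rows in the two copies can be coupled to agree with probability $\Omega(1)$. Doing this independently for the $q$ rows makes the two matrices equal with probability $\Omega(1)$.
\end{proof}

\begin{remark}\label{rmk:window}
The same lemmas bound the window from below. Fix $s\ge1$. From a good $\sigma$, with its spin classes as the partition, we have $\E_\sigma D(X_{T-s})=O(\lambda^{-s})$ and $\E_\mu D=O(1)$. Markov's inequality, Lemma~\ref{lem:overlap} and~\eqref{eq:proj} then give $\tv{P^{T-s+1}(\sigma,\cdot)-\mu}\le1-\delta_s$, with $\delta_s>0$ independent of $n$ and $\sigma$. By~\eqref{eq:good}, there is a constant $s_0$ such that $X_{s_0}$ is good with probability at least $1/2$ from any state. Hence $d(T-s+s_0+1)\le1-\delta_s/2$. Since $\tmix(1/2)\ge T-O(1)$, we get
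\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\ge s-O(1)
\]
for $\varepsilon\le\delta_s/2$ and large $n$, where the $O(1)$ term does not depend on $s$. So the window is $\Theta(1)$ for every sufficiently small fixed $\varepsilon$. This completes the proof of Theorem~\ref{thm:main}.
\end{remark}

\appendix

\section{Proof of the facts about $F$}\label{app:F}

\begin{proof}[Proof of Fact~\ref{fact:F}]
By~\eqref{eq:g}, $g$ is the inverse of the function
\[
h(y)=\frac{y}{1-e^{-\beta y}}=\frac y2\Big(1+\coth\frac{\beta y}2\Big),\qquad y>0 .
\]
Since $(u\coth u)''=2(u\coth u-1)/\sinh^2u>0$, the derivative $h'$ increases strictly, from $1/2$ at $0$ to $1$ at infinity. Hence $g$ and $F$ are smooth and concave on $[1/q,1]$, with $g'>1$ and $F'>r$. Since $0<g(x)<x$, we also have $F(1/q)>1/q$ and $F(1)<1$.

(i) The concave function $F(x)-x$ is positive at $1/q$ and negative at $1$. So it has exactly one zero $a$, and it is positive exactly to the left of $a$. The formula for $\lambda$ in~\eqref{eq:const} is $r/h'(g(a))$, written in terms of $\theta=1-e^{-\beta g(a)}$.

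(ii) The slope $(F(x)-a)/(x-a)$, taken to be $\lambda$ at $x=a$, is positive, and it is nonincreasing by concavity. Its value $\kappa$ at $x=1/q$ is less than $1$. Thus $r<\lambda\le\kappa<1$, and $|F^s(x)-a|\le\kappa^s$ for all $x$ and $s$. Since $\log F'$ is Lipschitz on $[1/q,1]$,
\[
\log (F^t)'(x)=\sum_{s=0}^{t-1}\log F'(F^s(x))=\sum_{s=0}^{t-1}\big(\log\lambda+O(\kappa^s)\big)=t\log\lambda+O(1).
\]

(iii) Let $x=1-1/\beta$, so that $x>r\ge1/q$. Put $z=\beta-1>1$ and $y=1-1/z$. Then $\beta y=z-1/z\ge2\log z$, so
\[
h(y)\le\frac{1-1/z}{1-1/z^2}=x .
\]
Hence $g(x)\ge y$, and $1-F(x)=r(1-g(x))\le r/z<x/z=1-x$. By (i), $x<a$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rg}}\label{app:rg}

(i) Counting paths, the component of a given vertex has expected size at most $\sum_{j\ge0}(mp)^j\le1/(1-\beta x)$. Now sum over the vertices.

(ii) We use the classical exploration process~\cite{ML,Karp}; see~\cite{BoR} for a finer analysis along similar lines. Take independent Bernoulli$(p)$ variables $\xi_{t,v}$, for $1\le t\le m$ and every vertex $v$. At step $t$, process a vertex that has been discovered but not yet processed. If there is none, first discover a new vertex as the \emph{root} of a new component. The processed vertex is joined to each undiscovered $v$ with $\xi_{t,v}=1$, and these vertices become discovered. This generates the components of $G(m,p)$ one after another.

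Let $N_t$ be the number of vertices $v$ such that $\xi_{s,v}=1$ for some $s\le t$, and let $\Delta=\max_{t\le m}|N_t-\E N_t|$. The process $Y_t=(m-N_t)e^{\beta t/n}$ is a martingale, and $|N_t-\E N_t|\le|Y_t-m|$. As $N_m$ is binomial, Doob's inequality gives
\[
\E\Delta^2\le4\Var (Y_m)=O(n).
\]
We have $\E N_t=t+n\varphi(t/n)$, where $\varphi(u)=x(1-e^{-\beta u})-u$. This function vanishes at $0$ and at $y=g(x)\ge g(1/q)>0$, and $\varphi''\le-\beta^2e^{-\beta}/q$ on $[0,1]$. Therefore $\varphi\ge0$ on $[0,y]$, and
\begin{equation}\label{eq:phi}
|\varphi(u)|=\Omega(u\,|u-y|)\qquad\text{on }[0,1].
\end{equation}

Suppose the $j$-th component is completed at step $t$. Then exactly $t$ vertices have been discovered. They include all vertices counted by $N_t$, and the others are roots. So $N_t\le t\le N_t+j$, which gives
\begin{equation}\label{eq:finish}
-\Delta-j\le n\varphi(t/n)\le\Delta .
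\end{equation}
Let $t_1$ be the first completion time that is at least $yn/2$. Let $t_0<yn/2$ be the previous completion time, or $0$ if there is none. The component $L'$ completed at $t_1$ has $t_1-t_0$ vertices. At $t_0$, the bounds~\eqref{eq:phi} and~\eqref{eq:finish} give $t_0=O(\Delta)$. At $t_1$ we have $j\le t_0+1$, so they give $|t_1-yn|=O(\Delta+1)$. Hence $\E\big||L'|-yn\big|=O(\sqrt n)$.

Next let $R'=\sum_{\cC\ne L'}|\cC|^2$. The components before $L'$ contribute at most $t_0^2$, which has mean $O(n)$. Given the exploration up to the stopping time $t_1$, the components after $L'$ are those of $G(m-t_1,p)$. By~\eqref{eq:g},
\[
\beta(x-y)=\frac{\beta y}{e^{\beta y}-1}\le1-2\zeta
\]
for a constant $\zeta>0$. Since $\E(t_1-yn)^2=O(n)$, we have $\beta(m-t_1)/n\le1-\zeta$ with probability $1-O(1/n)$. Using (i) on this event and the bound $n^2$ off it, we obtain $\E R'=O(n)$.

Finally, if $L\ne L'$, then $0\le|L|-|L'|\le\sqrt{R'}$ and $\sum_{\cC\ne L}|\cC|^2\le R'$. So both estimates pass from $L'$ to $L$.\qed

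\end{document}
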